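\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{\'Etale rigidity, cone angles and Hirzebruch's branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rigid surfaces, ball quotients, toroidal compactifications, line arrangements, Higgs bundles.}
\subjclass[2020]{Primary: 14J29, 32G05; Secondary: 14N20, 32M15.}

\begin{abstract}
We prove a Calabi--Vesentini theorem for branched covers of complex hyperbolic cone surfaces. It shows that Hirzebruch's surfaces of Chern slope $3-4/n^2$, and all their finite \'etale covers, are infinitesimally rigid for $n\geq 3$. This answers a question of Stover and Urz\'ua. We obtain the same conclusion for Hirzebruch--Kummer covers of every exponent $n\geq 4$ of the complete quadrangle, a case left open by Bauer and Catanese. The result extends to arrangements constructed from the quadrangle with a ruler, to irreducible reflection arrangements, and to compactified ball quotients which are sufficiently ramified at infinity.
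\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold $S$ is \emph{rigid} if all its small deformations are isomorphic to $S$. It is \emph{infinitesimally rigid} if $H^1(S,T_S)=0$, which implies that it is rigid. Following \cite{BC}, one says that $S$ is \emph{\'etale} (infinitesimally) rigid if every finite \'etale cover of $S$ is (infinitesimally) rigid. This is a strictly stronger property: Beauville surfaces are rigid, but they are covered by products of curves.

Compact quotients of the ball $\bB^2$ are \'etale infinitesimally rigid by the theorem of Calabi and Vesentini \cite{CV}. For a non-compact quotient with smooth toroidal compactification $\overline X$ and boundary $D$, the pair $(\overline X,D)$ is infinitesimally rigid \cite{Fuj,Pet}. The surface $\overline X$ itself may still deform, since $D$ need not follow the deformation.

This happens in the following example of Hirzebruch \cite{Hir84}. Let $\zeta=e^{\pi i/3}$, and let $Y_1$ be the blow-up at the origin of the abelian surface $(\bC/\bZ[\zeta])^2$, with coordinates $(z,w)$. Denote by $D_1,\dots,D_4$ the strict transforms of the curves
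$$z=0,\qquad w=0,\qquad w=z,\qquad w=\zeta z.$$
Their complement is a ball quotient, and $Y_1$ is not rigid.

Let $Y_n\to Y_1$ be the \'etale cover induced by multiplication by $n$. Hirzebruch constructed smooth covers $X_n\to Y_n$ of degree $n^3$, ramified to order $n$ above the $D_i$, with $c_1^2/c_2=3-4/n^2$. For odd $n\geq 3$, Stover and Urz\'ua \cite{SU} proved that a certain \'etale quotient $V_n$ of $X_n$ is rigid, the case $n=3$ being due to Zuo \cite{Zuo}. Their proof depends on a computation of the irregularity of $V_n$, and so does not pass to covers. They raised the following problem.

\begin{question}[{\cite[Question 1.2]{SU}}]
Is $X_n$ rigid? Is $V_n$ \'etale rigid?
\end{question}

Our first result answers both parts affirmatively, with no condition on the parity of $n$.

\begin{thm}\label{hirz}
Let $n\geq 3$. Let $S\to Y_1$ be a finite morphism from a smooth surface, ramified to order $n$ along every curve above $D_1\cup\dots\cup D_4$ and \'etale elsewhere. Then $S$ is \'etale infinitesimally rigid. In particular, this holds for $X_n$ and $V_n$.
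\end{thm}

A similar statement holds for every lattice, arithmetic or not.

\begin{thm}\label{ball}
Let $X=\bB^2/\Lambda$, where $\Lambda$ is a torsion-free non-uniform lattice whose parabolic elements are unipotent. Let $\overline X$ be its toroidal compactification, with boundary $D$.
\begin{enumerate}
\item If $K_{\overline X}-2D$ is ample, then $\overline X$ is \'etale infinitesimally rigid.
\item Let $X'\to X$ be a finite \'etale cover such that $\overline{X'}\to\overline X$ is ramified to order at least $7$ along every boundary curve. Then $\overline{X'}$ is \'etale infinitesimally rigid. Such covers always exist.
\end{enumerate}
\end{thm}

Our last application concerns the Hirzebruch--Kummer surfaces $HK_{\cA}(n)$ attached to a line arrangement $\cA\subset\bP^2$ and an exponent $n$ \cite{Hir83}. The basic example is the \emph{complete quadrangle}
$$xyz(x-y)(y-z)(z-x)=0.$$
For this arrangement Bauer and Catanese \cite{BC} proved infinitesimal rigidity when $n\geq 4$ (see also \cite{Zuo}). They deduced \'etale rigidity from Zheng's negatively curved metrics \cite{Zhe} when $5$ divides $n$, and left the other values of $n\geq 4$ open. More generally, they asked which rigid arrangements give \'etale rigid surfaces for large $n$ \cite[Question 1.6 IV]{BC}.

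Call an arrangement \emph{constructible} if it is obtained from the complete quadrangle by adding finitely many lines (possibly none), each joining two intersection points of the lines already drawn. The iterated Campedelli--Burniat configurations of \cite{BC} are of this kind.

\begin{thm}\label{kummer}
Let $\cA$ be a constructible arrangement, or the arrangement of mirrors of an irreducible finite complex reflection group of rank three. Then $HK_{\cA}(n)$ is \'etale infinitesimally rigid for every $n\geq 4$.
\end{thm}

This settles the case of the quadrangle. We do not decide \'etale rigidity for an arbitrary rigid arrangement.

All three theorems come from one vanishing statement. We give the base surface a complex hyperbolic cone structure, whose angles need not match the ramification of the cover. Its cotangent bundle remains semipositive after one third of the log canonical class has been removed. We spend this third on vanishing along the branch curves, which corrects the angles that are too small. The freedom to vary the angles is what allows us to reach $n=3$ in Theorem \ref{hirz}.

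The technique of trading automorphic positivity for vanishing along a ramified boundary appears in \cite{Mum,Nad,Rou}, where it is applied to Kodaira dimension and hyperbolicity. The relations between angles that we use go back to Barthel, Hirzebruch and H\"ofer \cite{BHH}, and continuous families of cone structures on arrangements are studied in \cite{CHL}. We work algebraically with Simpson's uniformizing Higgs bundle \cite{Sim} and Arapura's vanishing theorem \cite{Ara}, so no metric has to be constructed.

\section{A criterion for rigidity}

Let $Y$ be a smooth complex projective surface and $D=\sum D_i$ a simple normal crossings divisor. Give each $D_i$ a rational weight $\beta_i\in[0,1]$, which plays the role of a cone angle $2\pi\beta_i$. Write $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$ and
\begin{align*}
K_\beta&:=K_Y+\sum_i(1-\beta_i)D_i,\\
e_\beta&:=e(Y\setminus D)+\sum_i\beta_i\,e(D_i^\circ)+\sum_{i<j}\beta_i\beta_j\,D_i\cdot D_j,
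\end{align*}
where $e$ is the topological Euler characteristic. We call the weights \emph{balanced} if
$$K_\beta^2=3e_\beta>0.$$

A \emph{smooth cover} of $(Y,D)$ is a finite surjective morphism $\varphi:S\to Y$ from a smooth connected surface which is \'etale over $Y\setminus D$. In suitable local coordinates it has the form
\begin{equation}\label{local}
(u,v)\longmapsto(x,y)=(u^{e},v^{e'}).
\end{equation}
Indeed, above a crossing $S$ is locally the toric surface given by the positive quadrant and a sublattice of $\bZ^2$. It is smooth only if this sublattice is generated by vectors on the two axes.

Let $R=\sum R_a$ be the reduced preimage of $D$. Suppose that $R_a$ lies above $D_i$, with ramification order $e_a$, and that $R_a\to D_i$ has degree $f_a$. By \eqref{local}, the curves above $D_i$ are smooth and pairwise disjoint. The projection formula then gives
\begin{equation}\label{self}
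R_a^2=\frac{f_a}{e_a}\,D_i^2 .
\end{equation}
We put $\gamma_a:=\max(0,1-e_a\beta_i)$.

\begin{thm}\label{crit}
Let $\beta$ be balanced weights on $(Y,D)$ and let $\varphi:S\to Y$ be a smooth cover. Assume that
\begin{itemize}
\item $D_i^2<0$ for all $i$;
\item each $D_i$ with $\beta_i=0$ is an elliptic curve disjoint from the other components;
\item the $\bQ$-divisor $\frac13\varphi^*K_\beta-\sum\gamma_aR_a$ is ample.
\end{itemize}
Then $S$ is \'etale infinitesimally rigid.
\end{thm}

The proof relies on the following result.

\begin{thm}[{Arapura \cite[Theorem 1]{Ara}}]\label{arapura}
Let $Z$ be a smooth complex projective variety, $B$ a reduced simple normal crossings divisor and $L$ an ample line bundle. Let $\cV$ be a vector bundle with vanishing rational Chern classes, and $\vartheta:\cV\to\cV\otimes\Omega^1_Z(\log B)$ a nilpotent Higgs field such that $(\cV,\vartheta)$ is slope semistable. Then
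$$\mathbb H^i\bigl(Z,(\cV\otimes\Omega_Z^\bullet(\log B),\vartheta)\otimes L\bigr)=0\qquad\text{for } i>\dim Z.$$
\end{thm}

We first construct a semistable Higgs bundle, then derive a vanishing theorem on $S$, and finally compare its coefficient sheaf with $T_S$. Section \ref{sec:kummer} will need the first two steps for maps which contract curves, so we carry them out under the following assumptions.

\begin{itemize}
\item[$(\ast)$] The weights $\beta$ are balanced, and $\varphi:S\to Y$ is a surjective morphism of smooth projective surfaces. The reduced divisor $R\subset S$ has simple normal crossings and contains $\varphi^{-1}(D)$. The effective $\bQ$-divisor $\Gamma$ is supported on $R$, and $\frac13\varphi^*K_\beta-\Gamma$ is ample.
\end{itemize}

Local coordinates $(x,y)$ on $Y$ are always chosen so that $D\subset\{xy=0\}$. We set $\beta_x=\beta_i$ if $\{x=0\}$ is part of $D_i$, and $\beta_x=1$ if it is not part of $D$. The weight $\beta_y$ is defined in the same way. Functions and their pull-backs are denoted by the same letter.

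Write $\varphi^*K_Y\sim A_1-A_2$, where $A_1,A_2$ are smooth curves such that $R+A_1+A_2$ has simple normal crossings. Let $d$ be a common denominator of the $\beta_i$ and of the coefficients of $\Gamma$. Choose a multiple $N$ of $3d$ so large that $\frac13\varphi^*K_\beta-\Gamma-\frac1NR$ is ample. Kawamata's covering lemma \cite[3.19]{EV} gives a finite surjective morphism $\tau:Z\to S$ from a smooth projective surface, such that $\tau^*(R+A_1+A_2)$ is $N$ times a reduced simple normal crossings divisor. Put $\rho=\varphi\circ\tau$ and
\begin{gather*}
B:=\tfrac1N\tau^*R,\qquad
M:=\tfrac13\tau^*\Bigl(A_1-A_2+\sum(1-\beta_i)\varphi^*D_i\Bigr),\\
L:=M-\tau^*\Gamma-B .
\end{gather*}
These are integral divisors, $3M\equiv\rho^*K_\beta$, and $L$ is ample.

The divisors $\beta_i\rho^*D_i$ are integral and are contained in $\rho^*D_i$. The residue maps therefore define an exact sequence
$$0\longrightarrow\cE\longrightarrow\rho^*\Omega^1_Y(\log D)\longrightarrow\bigoplus_i\cO_{\beta_i\rho^*D_i}\longrightarrow0 .$$
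The sheaf $\cE$ is locally free, with frame
$$x^{\beta_x}\,\frac{dx}{x},\qquad y^{\beta_y}\,\frac{dy}{y}.$$
Here $x^{\beta_x}$ stands for a local equation of $\beta_x\operatorname{div}_Z(x)$. The total Chern class of $\cE$ is the pull-back of $c(\Omega^1_Y(\log D))\prod_i(1-\beta_iD_i)$. We have $c_2(\Omega^1_Y(\log D))=e(Y\setminus D)$ and $(K_Y+D)\cdot D_i=-e(D_i^\circ)$. Since the weights are balanced, it follows that
\begin{equation}\label{chern}
c_1(\cE)=3M,\qquad c_2(\cE)=(\deg\rho)\,e_\beta=3M^2>0 .
\end{equation}

Pulling back forms embeds $\cE$ in $\Omega^1_Z(\log B)$. We define a Higgs field $\vartheta$ on $\cE\oplus\cO_Z$ to be this embedding $\cE\to\cO_Z\otimes\Omega^1_Z(\log B)$ on the first summand and zero on the second. It is nilpotent. The first step adapts an argument of Miyaoka \cite{Miy}.

\begin{proposition}\label{stable}
The Higgs bundle $(\cE\oplus\cO_Z,\vartheta)$ is slope semistable with respect to every ample divisor $H$.
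\end{proposition}

\begin{proof}
Its slope is $M\cdot H$. This is positive because $M$ is the sum of an ample and an effective divisor. Let $\cW$ be a $\vartheta$-invariant subsheaf of rank $1$ or $2$. Let $\cW^0=\cW\cap\cO_Z$, and let $\cW^1$ be the image of $\cW$ in $\cE$. Then $\deg_H\cW^0\leq0$. Since $\vartheta$ is injective on $\cE$, the condition $\cW^1\neq0$ forces $\cW^0\neq0$.

If $\cW$ has rank $1$, it is therefore equal to $\cW^0$ and does not destabilize. If $\cW$ has rank $2$, then $\cW^1$ has rank $1$. Its saturation in $\cE$ is a line bundle $F$, and $\deg_H\cW\leq F\cdot H$. Setting $G=F-2M$, we must show that $G\cdot H\leq0$.

As $F$ is saturated, $c_2(\cE)\geq F\cdot(3M-F)$. By \eqref{chern}, this reads
\begin{equation}\label{ineq}
G^2+G\cdot M+M^2\geq0 .
\end{equation}
Suppose that $G\cdot H>0$, so that $F\cdot H>0$. By the Bogomolov--Sommese theorem \cite[6.9]{EV}, a line bundle contained in $\Omega^1_Z(\log B)$ is not big. Riemann--Roch then gives
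$$0\geq F^2=(G^2+G\cdot M+M^2)+3(G\cdot M+M^2).$$
Together with \eqref{ineq}, this yields first $G\cdot M\leq-M^2<0$ and then $G^2\geq0$. Thus $G$ and $M$ both have non-negative square and positive degree. The Hodge index theorem gives $G\cdot M\geq0$, a contradiction.
\end{proof}

For the second step, we identify meromorphic vector fields on $S$ with meromorphic sections of $\varphi^*T_Y$. Let $\cF$ be the sheaf of those fields whose pull-back to $Z$ lies in $\cE^\vee(\tau^*\Gamma)$. Above a coordinate chart of $Y$, put
$$\Delta_x=\Gamma-(1-\beta_x)\operatorname{div}_S(x),\qquad \Delta_y=\Gamma-(1-\beta_y)\operatorname{div}_S(y).$$
The frame of $\cE$ shows that
\begin{align}
\cE^\vee(\tau^*\Gamma)&=\cO_Z(\tau^*\Delta_x)\,\partial_x\oplus\cO_Z(\tau^*\Delta_y)\,\partial_y,\notag\\
\cF&=\cO_S(\lfloor\Delta_x\rfloor)\,\partial_x\oplus\cO_S(\lfloor\Delta_y\rfloor)\,\partial_y .\label{frame}
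\end{align}

\begin{proposition}\label{vanish}
Under the assumptions $(\ast)$, we have $H^1(S,\cF)=0$.
\end{proposition}

\begin{proof}
By \eqref{chern}, the bundle $\cV=(\cE\oplus\cO_Z)(-M)$ has vanishing rational Chern classes. By Proposition \ref{stable}, Theorem \ref{arapura} applies to it. The differentials of its Higgs complex take values in the summands coming from $\cO_Z(-M)$. Hence $\cE(-M+K_Z+B)$, placed in degree $2$, is a direct summand of the complex. The vanishing of $\mathbb H^3$ gives
$$H^1\bigl(Z,\cE(-M+K_Z+B+L)\bigr)=H^1\bigl(Z,\cE(K_Z-\tau^*\Gamma)\bigr)=0.$$
By Serre duality, $H^1(Z,\cE^\vee(\tau^*\Gamma))=0$.

If $\Delta$ is a $\bQ$-divisor with $\tau^*\Delta$ integral, the trace maps $\tau_*\cO_Z(\tau^*\Delta)$ into $\cO_S(\lfloor\Delta\rfloor)$. By \eqref{frame}, the trace on meromorphic vector fields, divided by $\deg\tau$, therefore splits the inclusion $\cF\subset\tau_*(\cE^\vee(\tau^*\Gamma))$. Since $\tau$ is finite, the result follows.
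\end{proof}

The last step uses the negativity of the branch curves.

\begin{proof}[Proof of Theorem \ref{crit}]
The hypotheses pass to connected finite \'etale covers of $S$, so it is enough to prove that $H^1(S,T_S)=0$. Take $\Gamma=\sum\gamma_aR_a$, so that $(\ast)$ holds. We compute $\cF$ from \eqref{frame} in the coordinates \eqref{local}.

If $R_a$ lies above a curve of weight $\beta_i>0$, then $\gamma_a<1$ and $e_a\beta_i+\gamma_a=\max(1,e_a\beta_i)$. Let $k_a\geq1$ be the integer part of this number. Near a point of $R_a=\{u=0\}$, the sheaf $\cF$ is generated by
\begin{equation}\label{cone}
u^{1-k_a}\partial_u,\qquad v^{1-k_b}\partial_v .
\end{equation}
Here $R_b=\{v=0\}$ is the second component of $R$ through the point, and we read $k_b=1$ if there is none. If $R_a$ lies above a curve of weight $0$, then $\gamma_a=1$ and $R_a$ meets no other component. In this case $\cF$ is generated by
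\begin{equation}\label{cusp}
\partial_u,\qquad u^{-1}\partial_v .
\end{equation}
Thus $T_S\subset\cF$, with equality outside $R$. By Proposition \ref{vanish}, it remains to show that $H^0(S,\cF/T_S)=0$.

A section of $\cF/T_S$ is given by local sections of $\cF$ whose differences are holomorphic vector fields. If it is non-zero, these local sections have a pole of some order $j\geq1$ along some $R_a$.

In the case \eqref{cone}, the leading coefficient of this pole is a holomorphic multiple of $\partial_u$, including at the crossings. Its normal component is a non-zero holomorphic section of $\cO_S((j+1)R_a)|_{R_a}$. In the case \eqref{cusp}, the leading coefficient is a non-zero holomorphic section of $T_{R_a}\otimes\cO_S(R_a)|_{R_a}$, and $R_a$ has positive genus. Both line bundles have negative degree by \eqref{self}, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{hirz} and \ref{ball}}

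On $Y_1$ we open the four cusps to a small positive angle. The weights remain balanced if the angle along the exceptional curve decreases twice as fast.

\begin{proof}[Proof of Theorem \ref{hirz}]
Let $E\subset Y_1$ be the exceptional curve, and put $C=D_1+\dots+D_4$. The $D_i$ are disjoint elliptic curves, and
$$K_{Y_1}=E,\qquad E^2=D_i^2=-1,\qquad D_i\cdot E=1.$$
Take $D=C+E$. Give each $D_i$ the weight $t=1/(3n)$, and give $E$ the weight $1-2t$. We have $e(Y_1\setminus D)=3$, $e(D_i^\circ)=-1$ and $e(E^\circ)=-2$. Hence
$$e_\beta=3-4t-2(1-2t)+4t(1-2t)=1+4t-8t^2>0 .$$
On the other hand $K_\beta=(1+2t)E+(1-t)C$, so
$$K_\beta^2=-(1+2t)^2+8(1+2t)(1-t)-4(1-t)^2=3+12t-24t^2 .$$
The weights are therefore balanced.

The map $\varphi:S\to Y_1$ is a smooth cover of $(Y_1,D)$, with ramification order $n$ above $C$ and $1$ above $E$. Consequently
$$\sum\gamma_aR_a=\varphi^*\Bigl(\bigl(\tfrac1n-t\bigr)C+2tE\Bigr).$$
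It follows that $\frac13\varphi^*K_\beta-\sum\gamma_aR_a=\frac13\varphi^*P$, where
$$P=\Bigl(1-\frac4{3n}\Bigr)E+\Bigl(1-\frac7{3n}\Bigr)C .$$
For $n\geq3$ both coefficients are positive, and
$$P\cdot D_i=\frac1n>0,\qquad P\cdot E=3-\frac8n>0 .$$
In particular $P^2>0$. Every other curve meets $D$, because the image of $C$ in the abelian surface is ample. So $P$ is ample by Nakai's criterion, and Theorem \ref{crit} applies.
\end{proof}

For a general lattice we keep all weights equal to zero, and use the following estimate.

\begin{thm}[Bakker--Tsimerman \cite{BT}]\label{bt}
With $\overline X$ and $D$ as in Theorem \ref{ball}, the divisor $K_{\overline X}+(1-t)D$ is ample for $0<t<\frac3{2\pi}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ball}]
The surface $\overline X$ is smooth and projective, and $D$ is a disjoint union of elliptic curves of negative self-intersection (see \cite{Mok} for non-arithmetic lattices). Hirzebruch--Mumford proportionality \cite{Mum} gives $(K_{\overline X}+D)^2=3e(X)>0$; its proof uses only the local model of the cusps, which is the same for all lattices. The zero weights are thus balanced. Apply Theorem \ref{crit} to the identity map. All the $\gamma_a$ equal $1$, so the divisor required to be ample is $\frac13(K_{\overline X}-2D)$. This proves (1).

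Let $\pi:\overline{X'}\to\overline X$ be as in (2), with boundary $D'=\sum R_a$ and ramification orders $e_a\geq7$. Since $K_{\overline{X'}}+D'=\pi^*(K_{\overline X}+D)$, we have
$$K_{\overline{X'}}-2D'=\pi^*\bigl(K_{\overline X}+\tfrac47D\bigr)+\sum_a\bigl(\tfrac37e_a-3\bigr)R_a .$$
The first term is ample by Theorem \ref{bt}, and the second is effective. The sum has degree $-3R_a^2>0$ on each $R_a$. It is therefore ample by Nakai's criterion, and (1) applies.

Finally, let $\lambda_i\in\Lambda$ be the class of a small loop around the $i$-th boundary curve. It has infinite order. Since $\Lambda$ is finitely generated and linear, it is residually finite. So it has a normal subgroup of finite index containing none of the elements $\lambda_i^j$ with $1\leq j\leq6$. This subgroup defines a cover as in (2).
\end{proof}

\section{Hirzebruch--Kummer surfaces}\label{sec:kummer}

Let $\cA$ be an arrangement of lines $\{\ell_j=0\}$ which are not all concurrent. For a singular point $p$ of $\cA$, let $m_p\geq2$ be the number of lines through $p$. We call $p$ \emph{multiple} if $m_p\geq3$.

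Let $Y$ be the blow-up of $\bP^2$ at the multiple points, with exceptional curves $E_p$, and let $H$ be the class of a general line. Let $D$ be the reduced total transform of $\cA$. We use the same letter for a line of $\cA$ and for its strict transform.

The surface $HK_{\cA}(n)$ is the normalization of $Y$ in the field generated over $\bC(\bP^2)$ by the $n$-th roots of all the $\ell_i/\ell_j$. It is a smooth cover of $(Y,D)$ with all ramification orders equal to $n$ \cite{Hir83}.

We begin with arrangements satisfying the numerical property that Hirzebruch observed for reflection groups.

\begin{proposition}\label{refl}
Suppose that $\cA$ has $3k$ lines, with $k\geq2$, and that each line contains exactly $k+1$ singular points. Suppose also that $m_p\leq5$ for all $p$, and that $k\geq5$ if some $m_p$ equals $5$. Then every smooth cover of $(Y,D)$ whose ramification orders above $D$ are all at least $4$ is \'etale infinitesimally rigid.
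\end{proposition}

\begin{proof}
On each line $L$ we have $\sum_{p\in L}(m_p-1)=3k-1$. Therefore
\begin{equation}\label{count}
\sum_{p\in L}m_p=4k,\qquad\sum_{p\in L}(m_p-2)=2k-2,\qquad\sum_pm_p^2=12k^2 .
\end{equation}
A line which misses $p$ meets the lines through $p$ in distinct points, so $m_p\leq k+1$. By \eqref{count}, the number $r_L$ of multiple points on $L$ is then at least $2$. Thus $L^2=1-r_L<0$.

Let $t=1/5$ if $k=2$ and $t=1/4$ if $k\geq3$. Put $\kappa=1-t$ and, for every singular point $p$,
$$t_p=\tfrac12m_p\kappa-1 .$$
We have $t_p=-t$ at double points and $0<t_p<1$ at multiple points. Give the lines the weight $t$, and give $E_p$ the weight $t_p$. Writing $\sum'$ for sums over multiple points, we find
$$Q:=\tfrac13K_\beta=(k\kappa-1)H-{\sum_p}'t_pE_p .$$

The complement of $D$ and the open parts of the lines contribute $3-6k\kappa+\sum_p(2t_p+1)$ to $e_\beta$. Each double point adds $t_p^2$. Each $E_p$, with its crossings, adds $t_p(2-m_p)+m_pt\,t_p=-2t_p^2$. Since $(t_p+1)^2=m_p^2\kappa^2/4$, the last identity in \eqref{count} gives
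$$e_\beta=3-6k\kappa+\frac{\kappa^2}4\sum_pm_p^2-3{\sum_p}'t_p^2=3Q^2 .$$
Hence $K_\beta^2=3e_\beta$.

The first identity in \eqref{count} gives $Q\cdot L=t(r_L-1)$, and clearly $Q\cdot E_p=t_p$. Using $3kH\sim\sum L+\sum'm_pE_p$, we can also write
$$Q\equiv\sum a_iD_i:=\Bigl(\frac\kappa3-\frac1{3k}\Bigr)\sum_LL+{\sum_p}'\Bigl(1-\frac{m_p\kappa}6-\frac{m_p}{3k}\Bigr)E_p .$$
Let $c_i=\max(0,\frac14-\beta_i)$. We claim that, for all $i$,
\begin{equation}\label{margin}
a_i>c_i\qquad\text{and}\qquad Q\cdot D_i>\sum_{j\neq i}c_j\,D_j\cdot D_i .
\end{equation}

If $k=2$, each line carries two triple points and one double point, so each $D_i$ meets three other components. In this case $\beta_i=Q\cdot D_i=\frac15$, $a_i=\frac1{10}$ and $c_i=\frac1{20}$ for all $i$. This gives \eqref{margin}.

If $k\geq3$, then $c_i=\frac18$ for the curves $E_p$ with $m_p=3$, and $c_i=0$ otherwise. The coefficient of each line is positive. The coefficient of $E_p$ is at least $\frac7{24}$, $\frac1{18}$ or $\frac1{24}$, according as $m_p=3$, $4$ or $5$. This proves the first inequality. The second is clear for $E_p$. For a line $L$, it says that $L$ carries fewer than $2r_L-2$ triple points. This can fail only if $r_L=2$ and both points are triple, which forces $k=2$ by \eqref{count}. The claim is proved. It implies $Q^2>0$, so the weights are balanced.

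Now let $\varphi:S\to Y$ be a cover as in the statement, and put $P=\varphi^*Q-\sum\gamma_aR_a$. If $R_a$ lies above $D_i$, then $\gamma_a\leq e_ac_i$. By \eqref{margin}, $P$ is numerically equivalent to a combination of all the $R_a$ with positive coefficients. Since $R_a^2<0$, we also have
$$P\cdot R_a\geq f_a\Bigl(Q\cdot D_i-\sum_{j\neq i}c_j\,D_j\cdot D_i\Bigr)>0 .$$
Every other curve on $S$ meets $R$. Hence $P$ is ample, and Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer} for reflection arrangements]
We use the classification of Shephard and Todd \cite{ST}. The following arrangements have $3k$ lines with $k+1$ singular points on each \cite{Hir83,BHH}. They all satisfy the hypotheses of Proposition \ref{refl}, and the first is the complete quadrangle.
$$\begin{tabular}{l|ccccccc}
\hline
group&$G(2,2,3)$&$G(3,3,3)$&$G_{23}$&$G_{24}$&$G_{25}$&$G_{26}$&$G_{27}$\\
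\hline
$k$&$2$&$3$&$5$&$7$&$4$&$7$&$15$\\
$\max m_p$&$3$&$3$&$5$&$4$&$4$&$5$&$5$\\
\hline
\end{tabular}$$

Put $\Phi_m=(x^m-y^m)(y^m-z^m)(z^m-x^m)$. The remaining arrangements are $\{\Phi_m=0\}$ with $m\geq4$ and $\{xyz\,\Phi_m=0\}$ with $m\geq2$. Let $(Y_0,D_0)$ be the pair attached to the complete quadrangle. The multiple points of $\cA$ are exactly the preimages of the four triple points of the quadrangle under
$$(x:y:z)\longmapsto(x^m:y^m:z^m).$$
This map lifts to a finite morphism $Y\to Y_0$. The lift is \'etale outside $D_0$ and ramified to order $m$ along the coordinate lines. Thus $HK_{\cA}(n)$ is a smooth cover of $(Y_0,D_0)$ with all ramification orders at least $4$, and Proposition \ref{refl} applies again.
\end{proof}

From now on $\cA$ is constructible, $n\geq4$, and $S$ is a connected finite \'etale cover of $HK_{\cA}(n)$. Let $R\subset S$ be the reduced preimage of $D$. Since $\cA$ contains the quadrangle, there is a birational morphism $Y\to Y_0$. The composition $\varphi:S\to Y_0$ may contract curves, so we need a replacement for the last step in the proof of Theorem \ref{crit}.

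\begin{proposition}\label{normal}
We have $H^0(S,\varphi^*T_{Y_0}/T_S)=0$.
\end{proposition}

\begin{proof}
A section is given by local meromorphic vector fields $\xi$ on $S$ whose differences are holomorphic. For every local holomorphic function $g$ on $Y_0$, and hence for every such function on $\bP^2$, the function $\xi(g)$ is holomorphic. We must show that $\xi$ has no pole along $R$.

We will use the following consequence of \eqref{local} and \eqref{self}. A curve of degree $f$ above a component $D_i$ of $D$ has self-intersection $fD_i^2/n$, and has $f/n$ points above each crossing on $D_i$.

For a line $L$ of $\cA$ with local equation $x$ on $\bP^2$, put $q_L=\xi(x)/x$. Its poles lie above $L$ and above the $E_p$ with $p\in L$. Changing $x$ adds a holomorphic function to $q_L$, and changing the representative $\xi$ adds a function with at most simple poles. So poles of order at least $2$, and their leading coefficients, are well defined.

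Let $\nu_L$ be the least integer $\geq1$ which bounds the pole order of $q_L$ along all curves above $L$. Call a multiple point $p$ \emph{good} if $\xi(y/x)$ has no pole along the curves above $E_p$, where $x,y$ are affine coordinates centred at $p$. This does not depend on the choice of coordinates. We make three observations.

\smallskip
(a) \emph{If $p\in L$ is multiple, then $q_L$ has pole order at most $\nu_L$ along the curves above $E_p$.}

Suppose that it has order $\mu>\nu_L$ along such a curve $R_a$, of degree $f$. The leading coefficient is a non-zero meromorphic section of $\cO_S(\mu R_a)|_{R_a}$, a bundle of degree $-\mu f/n$. Its poles lie above $L\cap E_p$, and their total order is at most $\nu_Lf/n$. This is impossible.

\smallskip
(b) \emph{If $p$ lies on three lines $L_1,L_2,L_3$ with $\nu_{L_1}=\nu_{L_2}=1$ and $\nu_{L_3}\leq2$, then $p$ is good.}

Choose affine equations $x$, $y$ and $z=y-x$ for these lines. Then
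$$\frac{\xi(y/x)}{y/x}=q_{L_2}-q_{L_1}=\frac zy\,(q_{L_3}-q_{L_1}).$$
By (a), this function has at most a simple pole along a curve $R_a$ of degree $f$ above $E_p$. The coefficient of this pole does not depend on the representative $\xi$. It is a meromorphic section of $\cO_S(R_a)|_{R_a}$, a bundle of degree $-f/n$. The middle expression shows that its poles have total order at most $2f/n$. The last expression shows that it vanishes to order at least $n-2$ at each of the $f/n$ points above $L_3\cap E_p$. Since $n\geq4$, it is identically zero.

\smallskip
(c) \emph{Let $p,p'$ be distinct multiple points of $L$. If $q_L$ has at most simple poles along the curves above $E_p$ and $E_{p'}$, then $\nu_L\leq2$. If $p$ and $p'$ are good, then $\nu_L=1$.}

Assume that $\nu=\nu_L\geq2$. Let $h$ be the leading coefficient of $q_L$ along a curve $R_a$ above $L$ where this order is attained, and let $f$ be the degree of $R_a$ over $L$. Then $h$ is a non-zero meromorphic section of a bundle of degree $\nu(1-r)f/n$, where $r$ is the number of multiple points on $L$. Its poles lie above these points.

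For each multiple point $s\in L$, let $\mu_s\geq0$ be the largest pole order of $h$ above $s$. Comparing degrees gives $\sum_s\mu_s\geq\nu(r-1)$. By (a), $\mu_s\leq\nu$ for all $s$. Hence
$$\mu_p+\mu_{p'}\geq\nu .$$
This proves the first assertion. For the second, let $x$ and $x'$ be affine equations of $L$ and of another line $L'$ of $\cA$ through $p$. Then
$$q_L=q_{L'}+\frac{\xi(x/x')}{x/x'} .$$
The first term has no pole along $R_a$, so it does not contribute to $h$. If $p$ is good, the second term has no pole along the curves above $E_p$, so $\mu_p=0$. In the same way $\mu_{p'}=0$, which is a contradiction.

\smallskip
We now prove that $\nu_L=1$ for all lines, in the order in which they are constructed. The four triple points of the quadrangle are good, because at a general point of their exceptional curves $y/x$ is a holomorphic function on $Y_0$. Each of the first six lines contains two of these points, so it has $\nu_L=1$ by (c).

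Let $L$ be a later line, joining intersection points $p,p'$ of earlier lines. These are multiple points of $\cA$. Let $L_1,L_2$ be earlier lines through $p$, and choose affine equations $x$, $y$ and $z=y-x$ for $L_1$, $L_2$ and $L$. Then
$$q_L=\frac yz\,q_{L_2}-\frac xz\,q_{L_1}.$$
By induction and (a), $q_L$ has at most simple poles along the curves above $E_p$. The same holds at $p'$, so $\nu_L\leq2$ by (c). By (b), both $p$ and $p'$ are good. Applying (c) again gives $\nu_L=1$.

It now follows from (b) that all multiple points are good. At a general point above a line $L=\{x=0\}$, we may use $u=x^{1/n}$ and a function $y$ on $\bP^2$ as coordinates. Both $\xi(u)=uq_L/n$ and $\xi(y)$ are holomorphic there. At a general point above $E_p$, with $p\in L$, we may use the coordinates $u=x^{1/n}$ and $y/x$. There $\xi(u)$ is holomorphic by (a), and $\xi(y/x)$ is holomorphic because $p$ is good. Thus $\xi$ has no poles.
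\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer} for constructible arrangements]
Give all components of $D_0$ the weight $\frac15$. We saw in the proof of Proposition \ref{refl} that these weights are balanced and that $\frac13K_\beta\equiv\frac1{10}D_0$. The divisor $D_0\sim-2K_{Y_0}$ is ample, since $Y_0$ is the del Pezzo surface of degree five.

The curves contracted by $\varphi$ lie in $R$ and have a negative definite intersection matrix. So there is an effective divisor $F$ supported on them such that $-F$ is $\varphi$-ample. Put
$$c=\max\Bigl(0,\frac1n-\frac15\Bigr)\leq\frac1{20},\qquad\Gamma=c\,\varphi^*D_0+\varepsilon F .$$
For small rational $\varepsilon>0$, the divisor $\frac13\varphi^*K_\beta-\Gamma$ is ample. Proposition \ref{vanish} then gives $H^1(S,\cF)=0$.

The coefficients of $c\,\varphi^*D_0$ are at most $2nc\leq\frac25$. For small $\varepsilon$ we thus have $\lfloor\Gamma\rfloor=0$, and \eqref{frame} shows that $\cF\subset\varphi^*T_{Y_0}$.

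Next, let $\xi$ be a local holomorphic vector field on $S$, and let $x$ be a local equation of a component of $D_0$. Along any curve of $S$ on which $x$ vanishes, it does so to some order $\mu\geq n$. The order of $\xi(x)$ along that curve is at least
$$\mu-1\geq\Bigl(1-\frac1n\Bigr)\mu\geq\Bigl(\frac45-c\Bigr)\mu .$$
Since $\Gamma\geq c\operatorname{div}_S(x)$, it follows from \eqref{frame} that $T_S\subset\cF$.

Therefore $\cF/T_S$ is a subsheaf of $\varphi^*T_{Y_0}/T_S$, and it has no non-zero sections by Proposition \ref{normal}. Hence $H^1(S,T_S)$ injects into $H^1(S,\cF)=0$.
\end{proof}

\end{document}
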